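\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\reals{\mathbb{R}}
\newcommand{\RS}{\ensuremath{\mathcal{RS}}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{Central configurations in the spatial $5$-body problem with equal masses:
a proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moczurad and Zgliczy\'nski proved by interval arithmetic that $n$ equal masses have
exactly four non-planar central configurations for $n=5$ and exactly nine for $n=6$,
all with a plane of symmetry. We give a short, self-contained proof of the complete
statement for $n=5$ which needs no computer. The statement for $n=6$ is not reproved
here.
\end{abstract}

\tableofcontents

%===================================
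\section{Introduction}

Point masses form a central configuration (CC) when the gravitational acceleration of
each body is one and the same multiple of the vector joining it to the center of mass.
Isometries and dilations preserve this property, and for equal masses so do
permutations of the bodies. Two CCs related by these operations are said to be of the
same \emph{type}.

%------------------------------------------------
\subsection{State of the art}

Albouy \cite{A95,A96} classified the CCs of four equal masses. He first proved that
they are symmetric and then solved the symmetric equations by computer algebra. Huangfu
and Shen \cite{HS} recently treated the second step for a range of homogeneous
potentials, using analytic estimates and exact polynomial calculations.

For five equal masses in space, the symmetric CCs were studied with a computer by
Kotsireas and Lazard \cite{KL} and by Alvarez-Ram\'irez, Delgado and Llibre \cite{ADL}.
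Symmetry in the convex case was obtained by Faug\`ere and Kotsireas \cite{FK} with
Gr\"obner bases, and by Albouy, Fu and Sun \cite{AFS} without a computer. Lee and
Santoprete \cite{LS} listed the isolated solutions by numerical homotopy. Whether
all CCs of five equal masses are symmetric was asked in \cite[Problem 13]{ACS}.

The spatial question was settled by Moczurad and Zgliczy\'nski \cite{MZ}. Their
Theorem~1 states that there are exactly four types of non-planar CCs for $n=5$ and nine
for $n=6$, and that each has a reflectional symmetry. The proof is an exhaustive
interval search of the configuration space, which takes about $10^4$ CPU-seconds for
$n=5$ and $10^8$ for $n=6$. We know of no earlier proof without a computer, either of
the symmetry in the concave five-body case or of the five-body count.

%------------------------------------------------
\subsection{Main result}

\begin{theorem}\label{thm:main}
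The Newtonian $5$-body problem with equal masses has exactly four types of non-planar
CCs in $\reals^3$:
\begin{enumerate}
\item a bipyramid over an equilateral triangle,
\item a pyramid over a square,
\item a regular tetrahedron with a body at its center,
\item a non-regular pyramid over an equilateral triangle, with a body inside it on its
axis.
\end{enumerate}
Each of them has a reflectional symmetry.
\end{theorem}

This is the case $n=5$ of \cite[Theorem 1]{MZ} at full strength. \textbf{We do not
prove the case $n=6$, so the present paper replaces only the five-body part of that
theorem.}

The idea is to write each squared mutual distance as an average of rational functions.
Divided differences of the equations then become averages of simple rational
expressions. For a configuration without enough symmetry one of these expressions has a
constant sign, which is impossible. The same expression also gives the uniqueness of
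the fourth type. The only decimal computation is the evaluation of four cube roots to
three places.

Several ingredients are borrowed. The reduced system goes back to Dziobek \cite{D}, and
we use it in the normalization of \cite{AFS}. Eliminating between the equations of three
bodies, which is what our second divided difference does, is the idea of Albouy's
symmetry proof \cite{A95}. The first step of Lemma~\ref{lem:convex} is a special case of
\cite[Theorem 2]{AFS}. Formula (\ref{eq:euler}) is Euler's integral, and the last step
of Lemma~\ref{lem:unique} is the standard monotone likelihood ratio argument. Apart from
Euler's integral, everything we use is proved below.

%------------------------------------------------
\subsection{Structure of the paper}

Section~\ref{sec:eq} fixes the normalization. In Section~\ref{sec:red} we describe a CC
by five real numbers and derive two integral tests for them. In Section~\ref{sec:sym}
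the tests show that every CC lies in one of three symmetric families. In
Section~\ref{sec:list} we count the solutions in these families and explain why the
method stops at five bodies.

%===================================
\section{Equations for central configurations}\label{sec:eq}

Let $q_1,\dots,q_5\in\reals^3$ be distinct points carrying masses $1/5$. Put
$r_{ij}=|q_i-q_j|$ and $\bar q=\frac15\sum_i q_i$. The configuration is central if for
some $\lambda\in\reals$
\[
 \lambda(q_i-\bar q)=\frac15\sum_{j\ne i}\frac{q_i-q_j}{r_{ij}^3},\qquad i=1,\dots,5 .
\]
Taking the scalar product with $q_i-\bar q$ and summing over $i$ gives $\lambda>0$.
Hence exactly one dilation factor makes $\lambda=1$, and we then call the CC
\emph{normalized}. Since $q_i-\bar q=\frac15\sum_j(q_i-q_j)$, normalized CCs are the
solutions of
\begin{equation}\label{eq:cc}
 \sum_{j\ne i}\bigl(1-r_{ij}^{-3}\bigr)(q_i-q_j)=0,\qquad i=1,\dots,5 .
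\end{equation}

An \emph{affine dependence} of $q$ is a vector $\xi\in\reals^5$ with $\sum\xi_i=0$ and
$\sum\xi_iq_i=0$. If $q$ is non-planar, its affine dependences form a line. Expanding
the squares shows that
\begin{equation}\label{eq:quad}
 \sum_{i<j}\xi_i\xi_jr_{ij}^2=-\Bigl|\sum_i\xi_iq_i\Bigr|^2
 \qquad\mbox{whenever }\sum_i\xi_i=0 .
\end{equation}

%===================================
\section{The reduced system of equations}\label{sec:red}

%------------------------------------------------
\subsection{The system \RS}

Throughout the paper
\[
 \varphi(z)=(1-z)^{-2/3},\qquad z<1 .
\]
This function is positive and increasing, $\varphi(0)=1$, and $\varphi(z)\to\infty$ as
$z\to1$.

\begin{definition}
A vector $x\in\reals^5$ is \emph{admissible} if $x\neq0$, $\sum x_i=0$, and $x_ix_j<1$
for all $i\ne j$. An admissible vector is a solution of the \emph{reduced system} \RS{}
if the five numbers
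\[
 t_i=\sum_{j\ne i}x_j\,\varphi(x_ix_j)
\]
are equal.
\end{definition}

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(a)] For every non-planar normalized CC there is a solution $x$ of \RS, unique up
to sign, such that
\begin{equation}\label{eq:dist}
 r_{ij}^2=\varphi(x_ix_j),\qquad i\ne j .
\end{equation}
\item[(b)] If $x$ solves \RS{} and $q_1,\dots,q_5\in\reals^3$ satisfy (\ref{eq:dist}),
then $q$ is a normalized CC.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Note that (\ref{eq:dist}) is the same as $1-r_{ij}^{-3}=x_ix_j$. We start with (b). By
(\ref{eq:quad}),
\[
 -2\Bigl|\sum_i x_iq_i\Bigr|^2=\sum_i x_it_i=t_1\sum_i x_i=0 .
\]
So $x$ is an affine dependence, and the left side of (\ref{eq:cc}) is
$x_i\sum_jx_j(q_i-q_j)=0$.

For (a), let $\Delta\ne0$ be an affine dependence. Define a symmetric matrix $S$ by
$S_{ij}=1-r_{ij}^{-3}$ for $i\ne j$ and $S_{ii}=-\sum_{j\ne i}S_{ij}$. By (\ref{eq:cc})
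each row of $S$ is an affine dependence, hence a multiple of $\Delta$. By symmetry,
$S_{ij}=\kappa\Delta_i\Delta_j$ for some $\kappa\in\reals$. From (\ref{eq:quad}) we get
\[
 \sum_{i<j}\Delta_i\Delta_j(r_{ij}^2-1)=\frac12\sum_i\Delta_i^2>0 ,
\]
so some term on the left is positive. For that pair
$\kappa\Delta_i\Delta_j=1-r_{ij}^{-3}$ has the sign of $r_{ij}^2-1$, and therefore
$\kappa>0$. The vector $x=\sqrt\kappa\,\Delta$ is admissible and satisfies
(\ref{eq:dist}). Moreover
\[
 t_i=\sum_jx_j|q_i-q_j|^2=\sum_jx_j|q_j|^2
\]
does not depend on $i$.

Finally, by the proof of (b), any solution of \RS{} satisfying (\ref{eq:dist}) is a
multiple of $\Delta$. Some product $x_ix_j$ with $i\neq j$ is non-zero, so
(\ref{eq:dist}) determines the factor up to sign.
\qed

Mutual distances determine a configuration up to isometry. Thus two non-planar CCs are
of the same type exactly when their vectors $x$ agree up to order and sign.

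%------------------------------------------------
\subsection{Pair and triple tests}

Euler's integral gives, for all $z<1$,
\begin{equation}\label{eq:euler}
 \varphi(z)=\int_0^1\frac{d\mu(\tau)}{1-\tau z},\qquad
 d\mu(\tau)=\frac{\sqrt3}{2\pi}\,\tau^{-1/3}(1-\tau)^{-2/3}\,d\tau .
\end{equation}
(For $|z|<1$ compare the binomial series with the moments of the Beta distribution
$\mu$. Both sides are analytic for $z<1$.) All that we need about $\mu$ is that its
density is positive.

For an admissible $y$ and distinct indices $i,j,h$ we set
\begin{align*}
 P_{ij}(y)&=\sum_{l\ne i,j}\frac{y_l^2}{(1-y_iy_l)(1-y_jy_l)}-\frac1{1-y_iy_j},\\[1ex]
 Q_{ijh}(y)&=\sum_{l\ne i,j,h}\frac{y_l^3}{(1-y_iy_l)(1-y_jy_l)(1-y_hy_l)}
   -\frac{y_i+y_j+y_h-2y_iy_jy_h}{(1-y_iy_j)(1-y_iy_h)(1-y_jy_h)} .
\end{align*}
All factors in the denominators are positive. If $x$ is admissible and
$0<\tau\leqslant1$, then $\sqrt\tau\,x$ is admissible too.

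\begin{lemma}\label{lem:tests}
Let $x$ be a solution of \RS.
\begin{enumerate}
\item[(a)] If $x_i\ne x_j$, then $\int_0^1P_{ij}(\sqrt\tau\,x)\,d\mu=0$.
\item[(b)] If $x_i,x_j,x_h$ are pairwise different, then
$\int_0^1\sqrt\tau\,Q_{ijh}(\sqrt\tau\,x)\,d\mu=0$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Put $y=\sqrt\tau\,x$ and $T_i=\sum_{l\ne i}y_l/(1-y_iy_l)$. By (\ref{eq:euler}) we have
$t_i=\int\tau^{-1/2}T_i\,d\mu$. Subtracting term by term gives
$T_i-T_j=(y_i-y_j)P_{ij}$. Hence $t_i-t_j=(x_i-x_j)\int P_{ij}\,d\mu$, which proves (a).

Part (b) follows from (a) and the identity $P_{ij}-P_{ih}=(y_j-y_h)Q_{ijh}$. In this
identity the terms with $l\ne i,j,h$ match one by one. The four remaining terms of
$P_{ij}-P_{ih}$, put over the denominator $(1-y_iy_j)(1-y_iy_h)(1-y_jy_h)$, have the
numerator
\begin{multline*}
 y_h^2(1-y_iy_j)-y_j^2(1-y_iy_h)+y_i(y_h-y_j)(1-y_jy_h)\\
 =-(y_j-y_h)(y_i+y_j+y_h-2y_iy_jy_h),
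\end{multline*}
as required.
\qed

%===================================
\section{Symmetries}\label{sec:sym}

\begin{theorem}\label{thm:sym}
Up to order and sign, every solution of \RS{} has one of the following forms, with
$\alpha>0$:
\begin{enumerate}
\item[(I)] $\alpha\,(1,\,1,\,1,\,-\frac32,\,-\frac32)$,
\item[(II)] $\alpha\,(1,\,1,\,0,\,-1,\,-1)$,
\item[(III)] $\alpha\,(1,\,1,\,1,\,k,\,-k-3)$ with $k\geqslant1$.
\end{enumerate}
\end{theorem}

After a change of sign we may assume that $x$ has at least as many positive entries as
negative ones. Then it has either two negative entries (the convex case) or one (the
concave case), and Theorem~\ref{thm:sym} follows from the next two lemmas.

In both proofs $y$ stands for $\sqrt\tau\,x$ with an arbitrary $\tau\in(0,1]$. The
entries of $y$ have the same signs and the same order as those of $x$. To contradict
Lemma~\ref{lem:tests}, it suffices to show that the relevant $P_{ij}(y)$ or $Q_{ijh}(y)$
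is always positive or always negative.

%------------------------------------------------
\subsection{The convex case}

\begin{lemma}\label{lem:convex}
A solution of \RS{} with exactly two negative entries and at least two positive ones
has, up to order, the form (I) or (II).
\end{lemma}
\textbf{Proof:}
Let $x_1,x_2,x_3\geqslant0$ and $x_4,x_5<0$.

\emph{Step 1: $x_4=x_5$.} Put $s=y_1+y_2+y_3=-y_4-y_5>0$. For $l\leqslant3$ we have
$(1-y_4y_l)(1-y_5y_l)>sy_l$. Therefore
\[
 P_{45}(y)\leqslant\sum_{l\leqslant3}\frac{y_l}{s}-\frac1{1-y_4y_5}
 =1-\frac1{1-y_4y_5}<0 ,
\]
and the pair test forces $x_4=x_5$.

\emph{Step 2: two of $x_1,x_2,x_3$ are equal.} In $Q_{123}(y)$ the terms with $l=4,5$
are negative, and
\[
 y_1+y_2+y_3-2y_1y_2y_3=y_1(1-y_2y_3)+y_2(1-y_1y_3)+y_3>0 .
\]
So $Q_{123}(y)<0$, and the triple test proves the claim. Say $x_1=x_2$. This value is
positive, because $x$ has at least two positive entries.

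\emph{Step 3: $x_3=x_1$ or $x_3=0$.} Suppose not. Then $x_1,x_3,x_4$ are pairwise
different, and $y=(a,a,c,-b,-b)$ with $c=2(b-a)>0$ and $0<a<b<1$. Put $p=ab$ and
$N=(1-a^2)(1-b^2)>0$. We compute
\begin{align*}
 (1-ac)&(1+ab)(1+bc)\,Q_{134}(y)\\
 &=\frac{a^3(1+bc)}{1-a^2}-\frac{b^3(1-ac)}{1-b^2}-(b-a)-2abc\\
 &=\frac a{1-a^2}-\frac b{1-b^2}+abc\Bigl(\frac1{1-a^2}+\frac1{1-b^2}-4\Bigr)\\
 &=-(b-a)\frac{1+p}{N}+2p(b-a)\Bigl(\frac{1-p^2}{N}-3\Bigr)\\
 &=-(b-a)\Bigl(\frac{(1+p)(1-2p+2p^2)}{N}+6p\Bigr)<0 .
\end{align*}
This contradicts the triple test. Since $\sum x_i=0$, the two remaining possibilities
are (I) and (II).
\qed

%------------------------------------------------
\subsection{The concave case}

\begin{lemma}\label{lem:concave}
A solution of \RS{} with exactly one negative entry has, up to order, the form (III).
\end{lemma}
\textbf{Proof:}
Let $x_1\geqslant x_2\geqslant x_3\geqslant x_4\geqslant0>x_5$ and suppose that
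$x_2>x_4$. Write $c=y_2$, $d=y_4$, $e=-y_5$. Then $c^2\leqslant y_1y_2<1$, so
$0\leqslant d<c<1$. Also $e=y_1+c+y_3+d\geqslant2(c+d)$. Put
\[
 g(z)=\frac{z^3}{(1-cz)(1-dz)(1+ez)},\qquad \Pi=(1-cd)(1+ce)(1+de).
\]
The function $g$ increases on $[0,1/c)$, while $c\leqslant y_1<1/c$ and
$d\leqslant y_3<1/c$. Hence $g(y_1)\geqslant g(c)$ and $g(y_3)\geqslant g(d)$, and
\begin{align*}
 \Pi\,Q_{245}(y)&=\Pi\bigl(g(y_1)+g(y_3)\bigr)+e-c-d-2cde\\
 &\geqslant\frac{c^3(1+de)}{1-c^2}+\frac{d^3(1+ce)}{1-d^2}+e-c-d-2cde\\
 &\geqslant c^3+e\bigl(1-2cd+cd(c^2+d^2)\bigr)-(c+d)\\
 &\geqslant c^3+\frac e2-(c+d)\;>\;0 .
\end{align*}
In the last line we used $1-2cd+cd(c^2+d^2)\geqslant1-2cd+2c^2d^2\geqslant\frac12$.
This contradicts the triple test, so $x_2=x_3=x_4$.

If this common value were $0$, we would have $t_2=0$ and
$t_1=-x_1\varphi(-x_1^2)\ne0$. So it is positive, and we obtain (III).
\qed

%===================================
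\section{Spatial central configurations}\label{sec:list}

%------------------------------------------------
\subsection{Five bodies}

We now solve \RS{} in each of the three families. For each solution we exhibit points of
$\reals^3$ with the distances (\ref{eq:dist}). By Lemma~\ref{lem:red}(b) these points
form a CC. We write $u=\alpha^2$.

%------------------------------------------------
\subsubsection{The triangular bipyramid}

In family (I) admissibility means $0<u<4/9$, and \RS{} reduces to $t_1=t_4$, that is,
\begin{equation}\label{eq:bipyr}
 \tfrac13\varphi(u)+\tfrac14\varphi(9u/4)=\varphi(-3u/2).
\end{equation}
The left side increases from $7/12$ to $\infty$ and the right side decreases from $1$.
So there is exactly one root.

Let $q_1q_2q_3$ be an equilateral triangle with squared side $\varphi(u)$. Place
$q_4,q_5$ on its axis at heights $\pm\frac12\sqrt{\varphi(9u/4)}$. Equation
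(\ref{eq:bipyr}) says that the remaining six distances also satisfy (\ref{eq:dist}).

%------------------------------------------------
\subsubsection{The square pyramid}

In family (II) we have $0<u<1$, $t_3=0$, and
$t_1=t_2=-t_4=-t_5=\alpha\bigl(\varphi(u)-2\varphi(-u)\bigr)$. The equation
$\varphi(u)=2\varphi(-u)$ has exactly one root, again by monotonicity.

Take a square with diagonals $q_1q_2$ and $q_4q_5$ of squared length $\varphi(u)$. Its
squared side is $\varphi(-u)$, and its squared circumradius is $\varphi(-u)/2<1$. So
there is a point $q_3$ on its axis, outside its plane, at distance $1=\varphi(0)$ from
all four vertices.

%------------------------------------------------
\subsubsection{The two triangular pyramids}

In family (III) put
\[
 p=ku,\qquad w=(k+3)u=p+3u,\qquad v=k(k+3)u=(k+3)p,
\]
so that $x_1x_2=u$, $x_1x_4=p$, $x_1x_5=-w$ and $x_4x_5=-v$. Admissibility means
$0<u<1/k$. With
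\[
 A=\varphi(u),\qquad B=\varphi(p),\qquad C=\varphi(-w),\qquad D=\varphi(-v),
\]
the system \RS{} reads $E=F=0$, where
\begin{align*}
 E(k,u)&=(t_4-t_5)/\alpha=3(B-C)-(2k+3)D,\\
 F(k,u)&=(t_1-t_5)/\alpha=2A+kB-(k+6)C-kD .
\end{align*}
Note that
\begin{equation}\label{eq:FE}
 F-\tfrac k3E=\tfrac23\bigl(3A-9C+k^2D\bigr).
\end{equation}

Every solution is realized in space. Let $q_1q_2q_3$ be an equilateral triangle with
squared side $A$. Place $q_4$ and $q_5$ on its axis at heights $(k+3)\sqrt D/3$ and
$k\sqrt D/3$. Then $r_{45}^2=D$. By (\ref{eq:FE}) we have $r_{15}^2=A/3+k^2D/9=C$, and
$E=0$ gives $r_{14}^2=C+(2k+3)D/3=B$.

For fixed $k$ we have $\partial_uE>0$ and $\partial_uF>0$. As $u$ runs over $(0,1/k)$,
the value of $E$ goes from $-(2k+3)$ to $\infty$. Hence $E=0$ defines a smooth function
$u=u(k)$ for $k\geqslant1$.

For $k=1$ we have $A=B$, $C=D$ and $E=F$. So there is exactly one solution with $k=1$,
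and it is the regular tetrahedron with its center. For $k>1$ we have $B>A$, so the
pyramid is not regular. It remains to prove that $F(k,u(k))$ vanishes for exactly one
$k>1$.

\begin{lemma}\label{lem:curve}
Along the curve $u=u(k)$, $k\geqslant1$, the quantities $p$ and $v$ are strictly
increasing, $u$ is strictly decreasing, and $p>2/5$.
\end{lemma}
\textbf{Proof:}
Regard $E$ as a function of $(k,p)$. Its derivative in $p$ is positive. At fixed $p$,
the term $B$ is constant, $C=\varphi(-p-3p/k)$ increases with $k$, and
\[
 \partial_k\log\bigl((2k+3)D\bigr)=\frac2{2k+3}-\frac23\cdot\frac p{1+(k+3)p}
 >\frac2{2k+3}-\frac2{3(k+3)}>0 .
\]
So the derivative of $E$ in $k$ is negative. Therefore $p$ increases along the curve,
and so does $v=(k+3)p$.

Next, $E(1,2/5)=3\varphi(2/5)-8\varphi(-8/5)$ is negative. Indeed, this amounts to
$(13/3)^2<(8/3)^3$, that is, to $507<512$. Hence $p>2/5$ on the whole curve.

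Now regard $E$ as a function of $(k,u)$. At fixed $u$, the difference $B-C$ increases
with $k$, and
\[
 \partial_k\log\bigl((2k+3)D\bigr)=\frac2{2k+3}-\frac23\cdot\frac{(2k+3)u}{1+v}
 =\frac{2\bigl(3-(k^2+3k+9)u\bigr)}{3(2k+3)(1+v)} .
\]
On the curve this is negative, because $(k^2+3k+9)u\geqslant9ku=9p>3$. So
$\partial_kE>0$ there, and $u$ decreases.
\qed

\begin{lemma}\label{lem:exist}
There is a solution of $E=F=0$ with $k>7/4$, and it satisfies $v(1-2u)>1$.
\end{lemma}
\textbf{Proof:}
At $k=7/4$ and $u=0.277$ we have $p=0.48475$, $w=1.31575$, $v=2.3025625$, and
\[
 A<1.242,\quad 1.555<B<1.556,\quad 0.571<C<0.572,\quad 0.450<D<0.451 .
\]
Each bound is checked by cubing, since $\varphi(z)<\beta$ is equivalent to
$\beta^3(1-z)^2>1$. At this point, therefore,
\begin{align*}
 E&>3\,(1.555-0.572)-6.5\cdot0.451=0.0175>0,\\
 F&<2\cdot1.242+1.75\cdot1.556-7.75\cdot0.571-1.75\cdot0.450=-0.00575<0 .
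\end{align*}
Both functions increase with $u$. Hence $u(7/4)<0.277$ and $F(7/4,u(7/4))<0$.

On the other hand, $A>1>C$, and $D>(k+4)^{-2/3}$ because $p<1$. So (\ref{eq:FE}) shows
that $F(k,u(k))>0$ for large $k$. By continuity there is a solution with $k>7/4$.

Since $p>2/5$, we also have $u(7/4)>8/35>0.22$. On the interval $[0.22,0.28]$ we have
$u(1-2u)\geqslant0.1232$. So at $k=7/4$
\[
 v(1-2u)=\tfrac{133}{16}\,u(1-2u)>1 .
\]
By Lemma~\ref{lem:curve} this inequality persists along the curve for larger $k$.
\qed

\begin{lemma}\label{lem:unique}
The system $E=F=0$ has only one solution with $k>1$.
\end{lemma}
\textbf{Proof:}
For a point of the curve $u=u(k)$ and $0<\tau\leqslant1$ define
\[
 f_k(\tau)=\frac1{1-\tau u}+\frac2{1+\tau v}-2,\qquad
 W_k(\tau)=\frac{\tau}{(1-\tau p)(1+\tau w)}>0 .
\]
For $y=\sqrt\tau\,x$ we have $y_1=y_2=y_3$ and $y_1+y_4+y_5=-2y_1$, so
\[
 \sqrt\tau\,Q_{145}(y)
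 =2\alpha\,W_k(\tau)\Bigl(\frac{\tau u}{1-\tau u}+\frac{1-\tau v}{1+\tau v}\Bigr)
 =2\alpha\,W_k(\tau)f_k(\tau).
\]
By the triple test, every solution with $k>1$ satisfies
\begin{equation}\label{eq:zero}
 \int_0^1f_kW_k\,d\mu=0 .
\end{equation}

Let $k<k'$, and mark the quantities belonging to $k'$ with a prime. We need two
consequences of Lemma~\ref{lem:curve}.
\begin{enumerate}
\item[(i)] $f_{k'}<f_k$ on $(0,1]$, because $u'<u$ and $v'>v$.
\item[(ii)] The ratio $W_{k'}/W_k$ increases with $\tau$. Indeed, its logarithmic
derivative is
\[
 \frac{p'-p}{(1-\tau p)(1-\tau p')}-\frac{w'-w}{(1+\tau w)(1+\tau w')} .
\]
The first fraction is at least $p'-p>0$. The second is less than $p'-p$, because its
denominator is at least $1$ and $w'-w=(p'-p)+3(u'-u)<p'-p$.
\end{enumerate}

Let $k_*$ be a solution given by Lemma~\ref{lem:exist}, and write $f_*,W_*$ for the
corresponding functions. The function $f_*$ is convex, with $f_*(0)=1$ and
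\[
 f_*(1)=\frac{1-v(1-2u)}{(1-u)(1+v)}<0 .
\]
Hence there is $\tau_*\in(0,1)$ such that $f_*>0$ on $[0,\tau_*)$ and $f_*<0$ on
$(\tau_*,1]$.

Take $k>k_*$ and put $\rho=W_k/W_*$. By (i), by (\ref{eq:zero}) for $k_*$, and by (ii),
\[
 \int f_kW_k\,d\mu<\int f_*\,\rho\,W_*\,d\mu
 =\int f_*\bigl(\rho-\rho(\tau_*)\bigr)W_*\,d\mu\leqslant0 .
\]
For $1<k<k_*$ we have $f_k>f_*$ and $\rho$ decreases, so both inequalities are reversed.
Thus (\ref{eq:zero}) fails for every $k>1$ other than $k_*$.
\qed

%------------------------------------------------
\subsubsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:red} and Theorem~\ref{thm:sym}, every non-planar CC comes from a
solution of \RS{} in one of the families (I)--(III). We found exactly one solution in
(I), one in (II), and two in (III), namely $k=1$ and $k=k_*$. Each of them is realized
by a non-planar CC of the shape stated in the theorem. No two of the four vectors agree
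up to order and sign, so the four types are different.

In all four cases $x_1=x_2$. By (\ref{eq:dist}), each of $q_3,q_4,q_5$ is then
equidistant from $q_1$ and $q_2$. The reflection in the bisecting plane of the segment
$q_1q_2$ therefore exchanges $q_1$ with $q_2$ and fixes the other three bodies.
\qed

These are the four configurations of \cite[Section 6.1]{MZ}, in the same order.

%------------------------------------------------
\subsection{Six bodies}

For six bodies in $\reals^3$ the affine dependences form a plane, and the matrix $S$ of
Lemma~\ref{lem:red} may have rank two. The numbers $x_i$ are then replaced by vectors in
$\reals^2$, and the products $x_ix_j$ by the values of a symmetric bilinear form.
Formula (\ref{eq:euler}) still applies. However, the bodies can no longer be ordered,
and we cannot divide by $x_i-x_j$. The symmetries are also of a different kind: the
prism and the pentagonal pyramid listed in \cite{MZ} have no reflection which exchanges
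just two bodies.

We have not found a substitute for these steps. For the count of nine types of six-body
CCs and for their symmetry, the computer assisted proof in \cite{MZ} remains the only
one known to us.

%===================================
\end{document}
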